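# Burnside problems for Bol loops of odd exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

**We show that the restricted Burnside problem for Bol loops has a negative answer for every odd exponent $n\ge3$, already with two generators. When $n$ is not a power of 3, much more holds: every finite group of exponent dividing $n$ is a normal subloop of a finite two-generator Bol loop of exponent dividing $n$. The loops come from a twisted action of a wreath product. A second family shows that the failure persists among centrally nilpotent loops. For every $n\ge2$ there is therefore an infinite, residually finite, two-generator Bol loop of exponent dividing $n$.**

**Contents.** 1 Introduction. 2 Bol loops and Bol sets. 3 Two-generator loops of odd exponent. 4 Centrally nilpotent loops. 5 Even exponents. 6 Proof of Theorem 3.1. 7 Conclusion. A Twisted square roots.

## 1 Introduction

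The restricted Burnside problem asks whether the order of a finite group with $m$ generators and exponent $n$ is bounded in terms of $m$ and $n$. The answer is positive. Kostrikin [1] proved it for prime exponents and Zelmanov [2] for prime powers. The general case follows from the Hall–Higman reduction [3] and the classification of finite simple groups.

The question makes sense for any variety of loops in which powers are well defined. For Moufang loops, positive answers were given by Grishkov [4] for prime exponents other than 3, by Nagy [5] for exponent 3, and by Grishkov, Sabinina and Zelmanov [6] for powers of a prime $p\ge5$.

Bol loops form the natural next variety, since a loop is Moufang exactly when it is both left and right Bol. Nagy [5] showed that Burnside finiteness fails for Bol loops of exponent 2. That exponent is special: the Bol identity then only says that the left translations form a set of involutions stable under mutual conjugation. In odd order square roots are unique, and Glauberman's theory [7], pursued for Bol loops in [8], ties the loops closely to groups with an involutory automorphism. To our knowledge the problem had remained open for odd exponents.

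We settle it here in the negative. The reason is that the exponent of a Bol loop depends only on its left translations, viewed as a subset of an abstract group, whereas the number of generators also depends on the action of that group. We fix a subset of a wreath product whose elements have order dividing $n$, and twist the action by an automorphism $\alpha$ of the base group. The exponent is unchanged, but subloops become stable under $\alpha$. One generator then does the work of a whole $\alpha$-orbit. This yields a two-generator embedding theorem, like that of B. H. and H. Neumann for groups [9], with no increase of the exponent.

Section 2 collects the definitions and two elementary lemmas. The main theorem is stated in section 3, together with its consequences and a comparison with earlier work. Section 4 gives an explicit family of centrally nilpotent examples and counts them. Section 5 covers even exponents for completeness. The main theorem is proved in section 6, using a lemma from Appendix A. Section 7 lists some remaining questions.

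## 2 Bol loops and Bol sets

A loop is a set with a multiplication and a two-sided unit, in which all left and right translations are bijective. It is a (left) *Bol loop* [10] if
$$x\,(y\,(xz))=(x\,(yx))\,z \tag{2.1}$$
holds identically. Each element of a Bol loop generates a cyclic group, so the exponent is defined as for groups.

A subloop is *normal* if it is the kernel of a homomorphism. An element is *central* if it commutes and associates with all elements. Central nilpotency and derived length are then defined in the usual way.

We use the standard description of Bol loops by their left translations, see e.g. [7, 8]. Let a group $G$ act on a set $\Omega$ with a base point $o$. We call $K\subset G$ a *Bol set* if:

- **(B1)** $1\in K$, and $aba\in K$ for all $a,b\in K$;
- **(B2)** for all $\omega,\omega'\in\Omega$ there is exactly one $k\in K$ with $k\omega=\omega'$.

Write $k_\omega$ for the element of $K$ sending $o$ to $\omega$, and set
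$$\omega\cdot\omega'=k_\omega\,\omega' . \tag{2.2}$$

**Lemma 2.1.** *The product (2.2) makes $\Omega$ a Bol loop with unit $o$. If $k^n=1$ for all $k\in K$, its exponent divides $n$.*

**Proof:** We have $k_o=1$, so $o$ is a two-sided unit. Left translations are bijective, and right translations are bijective by (B2). The element $k_xk_yk_x\in K$ sends $o$ to $x(yx)$. It therefore equals $k_{x(yx)}$, which is (2.1). By (B1) all powers $k_x^j$, $j\ge0$, lie in $K$, and $x^j=k_x^j\,o$. ∎

For a subloop $S$, let $G_S$ be the subgroup of $G$ generated by the $k_\omega$ with $\omega\in S$.

**Lemma 2.2.** *One has $go\in S$ for every $g\in G_S$. For $k\in K$, the conditions $k\in G_S$ and $ko\in S$ are equivalent. In particular, $S=\Omega$ if and only if $K\subset G_S$.*

**Proof:** The subloop $S$ is closed under multiplication and left division, hence stable under $G_S$. If $k\in K$ and $ko\in S$, then $k=k_{ko}$ is one of the generators of $G_S$. ∎

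## 3 Two-generator loops of odd exponent

### 3.1 Construction of the loops

Let $n\ge3$ be odd and let $p$ be a prime dividing $n$. The data of the construction are:

- finite groups $X$ and $P$ of exponent dividing $n$, hence of odd order;
- an automorphism $\alpha$ of $X$ of odd order;
- a surjective homomorphism $\varphi:X\to P$.

The order of $\alpha$ is not required to divide $n$.

Write $F=\mathbb F_p$. Choose $J\subset F\setminus\{0\}$ containing exactly one element of each pair $\{j,-j\}$, with $2\in J$. Set $\alpha_2=\alpha$, and $\alpha_j=\mathrm{id}$ for the other $j\in J$.

Let $X^F$ be the group of functions $f:F\to X$, and put
$$G=\big(X^F\rtimes\langle\sigma\rangle\big)\times P,\qquad \sigma^p=1,\qquad (\sigma f\sigma^{-1})(s)=f(s-1).$$
This group acts on $\Omega=F\times X^J\times P$ as follows, for $f\in X^F$ and $w\in P$:
$$
\begin{aligned}
\sigma\,(b,z,v)&=(b+1,\;z,\;v),\\
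f\,(b,z,v)&=\Big(b,\;\big(f(b+j)\,z_j\,\alpha_j(f(b-j))^{-1}\big)_{j\in J},\;v\,\varphi(f(b))^{-1}\Big),\\
w\,(b,z,v)&=(b,\;z,\;wv).
\end{aligned}\tag{3.1}
$$
Indeed, the second line is an action of $X^F$ because the $\alpha_j$ and $\varphi$ are homomorphisms. Conjugation by $\sigma$ shifts the argument of $f$, and the third line commutes with the first two.

The base point is $o=(0,1,1)$. We define
$$K=\big\{\,f\sigma^i w\;:\;i\in F,\ w\in P,\ f(i-s)=f(s)^{-1}\text{ for all }s\in F\,\big\}. \tag{3.2}$$
For $l\in F\setminus\{0\}$ and $x\in X$, let $u_l(x)\in X^F$ take the value $x$ at $l$, the value $x^{-1}$ at $-l$, and $1$ elsewhere. It belongs to $K$, and so does $\sigma$.

**Theorem 3.1.**

*(i) The set $K$ is a Bol set. The resulting Bol loop $Q$ has exponent dividing $n$ and order*
$$|Q|=p\;|X|^{(p-1)/2}\;|P|,$$
*and it has a normal subloop isomorphic to $P$.*

*(ii) Suppose that the $\alpha$-orbit of some $x_0\in X$ generates $X$, and that $p\ge5$ or $P=1$. Then $Q$ is generated by the two elements $\sigma o$ and $u_1(x_0)\,o$.*

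**Proof:** See section 6. ∎

**Remark 3.1.** The group $G$ and the set $K$ do not involve $\alpha$ or $\varphi$, which enter only through the action. For $\alpha=\mathrm{id}$ and $P=1$, the stabilizer of $o$ consists of the even functions. The loop $Q$ is then the one attached in [7] to the wreath product and its involution induced by $s\mapsto-s$.

The first consequence answers the restricted Burnside problem.

**Corollary 3.2.** *For every odd $n\ge3$ there are finite two-generator Bol loops of exponent dividing $n$ and of arbitrarily large order. There is also an infinite, residually finite, two-generator Bol loop of exponent dividing $n$.*

**Proof:** Let $p$ be a prime dividing $n$, and let $r$ be odd. Take $P=1$ and $X=\mathbb F_p^{\,r}$, with $\alpha$ the cyclic shift and $x_0$ a standard basis vector. Theorem 3.1 gives a two-generator Bol loop $Q_r$ of exponent $p$ and order $p^{1+r(p-1)/2}$.

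In $\prod_rQ_r$, consider the subloop generated by the sequence of first generators and the sequence of second generators. It is residually finite. It is infinite because it maps onto every $Q_r$. ∎

The second consequence shows that two generators put no restriction on the subgroups.

**Corollary 3.3.** *Let $n$ be odd and divisible by a prime $p\ge5$. Every finite group $P$ of exponent dividing $n$ is a normal subloop of a finite two-generator Bol loop of exponent dividing $n$.*

**Proof:** Choose generators $g_1,\dots,g_r$ of $P$ with $r$ odd, and put $x_0=(g_1,\dots,g_r)\in P^r$. Let $X\subset P^r$ be generated by the cyclic shifts of $x_0$, and let $\alpha$ be the shift. Its order divides $r$. The first projection $\varphi:X\to P$ is onto, so Theorem 3.1 applies. ∎

**Remark 3.2.** For each prime $p\ge5$ there are finite groups of exponent $p$ and arbitrarily large derived length [11]. By Corollary 3.3, the derived length of finite two-generator Bol loops of exponent $p$ is unbounded as well.

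### 3.2 Comparison with earlier results

Two elements of a Moufang loop generate a group. By the solution of the restricted Burnside problem for groups, only finitely many of the loops above can therefore be Moufang for a given $n$. Corollary 3.2 shows that the positive results of [4, 5, 6] do not survive when one of the two Bol identities is dropped.

Wreath products have been used to reduce the number of generators since [9]. For groups, such an embedding must in general increase the exponent. We avoid this because only the subset $K$ needs to have exponent dividing $n$. An element of $K$ outside the base group has a wreath component of order exactly $p$, by Lemma 6.1 below.

The closest constructions known to us are the Bol loops of order $pq$ of Niederreiter and Robinson [12], classified in [13]. Those loops also have a cyclic quotient and depend on a parameter, which lies in a finite field. In (3.1) the parameter is an arbitrary automorphism of odd order of a possibly nonabelian group.

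## 4 Centrally nilpotent loops

Bol loops of prime power order need not be centrally nilpotent [14]. One could still hope for a bound on the order of the nilpotent ones. We now show that there is none. Throughout this section $p$ is an odd prime.

### 4.1 An explicit multiplication

Let $W$ be a finite-dimensional $\mathbb F_p$-space with two operators $t_1,t_2$, such that all sufficiently long words in them vanish. Assume that a vector $w_0$ generates $W$ under these operators.

On $V=\mathbb F_pe_1\oplus\mathbb F_pe_2\oplus W$, define an alternating bilinear map $\beta:V\times V\to W$ by
$$\beta(e_1,e_2)=w_0,\qquad \beta(e_i,w)=t_iw,\qquad \beta(W,W)=0 .$$
The operator $\gamma_x=\beta(x,\cdot)|_W$ is nilpotent and depends only on $x$ modulo $W$.

**Proposition 4.1.** *The product*
$$x\circ y=x+y-(1+\gamma_{x+y})^{-1}\beta(x,y) \tag{4.1}$$
*makes $V$ a centrally nilpotent Bol loop of exponent $p$, generated by $e_1$ and $e_2$. Its left translations generate a group of exponent $p$ and class at most 2.*

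**Proof:** Let $\Gamma=V\times W$ with the product $(x,c)(y,d)=(x+y,\,c+d+\beta(x,y))$. This is a group of class at most 2. Its exponent is $p$, since $(x,c)^j=(jx,jc)$.

The set $H=\{(w,w):w\in W\}$ is a subgroup. From
$$(y,d)(w,w)=\big(y+w,\;d+(1+\gamma_y)w\big)$$
we see that each coset $(y,d)H$ meets $V\times\{0\}$ exactly once. Hence $\Gamma/H$ is identified with $V$, and $(x,0)$ acts on it by $y\mapsto x\circ y$.

The set $V\times\{0\}$ satisfies (B1), because $(x,0)(y,0)(x,0)=(2x+y,0)$. For (B2), fix $y$ and $z$. Any solution of $x\circ y=z$ has the form $x=z-y-w$ with $w\in W$. Then $\gamma_{x+y}=\gamma_z$ and $\beta(x,y)=\beta(z,y)+\gamma_yw$, so the equation becomes
$$(1+\gamma_{y+z})\,w=-\beta(z,y).$$
It has exactly one solution, and Lemma 2.1 applies.

Put $V_1=V$ and $V_{k+1}=\beta(V,V_k)$, the span being understood. Then $V_2=W$, and $V_k=0$ for large $k$. Formula (4.1) descends to each quotient $V/V_{k+1}$. For $c\in V_k/V_{k+1}$ it gives
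$$x\circ c=c\circ x=x+c,\qquad (x+c)\circ y=x\circ(y+c)=x\circ y+c .$$
Thus $V_k/V_{k+1}$ is central in $V/V_{k+1}$, and the loop is centrally nilpotent.

Let $S$ be the subloop generated by $e_1,e_2$. It maps onto $V/V_2$. Suppose it maps onto $V/V_k$ for some $k\ge2$, and work modulo $V_{k+1}$. For $y\in V_{k-1}$, choose $s\in S$ congruent to $y$ modulo $V_k$. By (4.1),
$$e_i\circ s=(s\circ e_i)\circ c,\qquad c=-2\beta(e_i,y).$$
Hence $c$ lies in the image of $S$. Since $p$ is odd, these elements generate the additive group $V_k/V_{k+1}$. So $S$ maps onto $V/V_{k+1}$, and $S=V$ by induction. ∎

### 4.2 Size and number of the loops

Let $R_m$ be the free algebra $\mathbb F_p\langle t_1,t_2\rangle$ modulo all words of length $m$. Taking $W=R_m$ and $w_0=1$ gives a loop $V^{(m)}$ of order $p^{2^m+1}$ and class at most $m+1$. The order is thus doubly exponential in the class.

**Proposition 4.2.** *There are at least $p^{\,m(m-1)/2-2m-4}$ pairwise non-isomorphic, centrally nilpotent, two-generator Bol loops of exponent $p$ and order $p^{m+2}$.*

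**Proof:** Let $W$ have basis $w_0,\dots,w_{m-1}$, with $t_1w_i=w_{i+1}$ and $w_m=0$. Let $t_2$ be any strictly lower triangular matrix in this basis. There are $p^{m(m-1)/2}$ choices.

Since $w_i=t_1^iw_0$, different choices give different annihilators $I\subset R_m$ of $w_0$. The ideal $I$ is the kernel of the loop homomorphism $V^{(m)}\to V$ fixing $e_1,e_2$. This homomorphism is unique, because $e_1,e_2$ generate $V^{(m)}$. The triples $(V,e_1,e_2)$ are therefore pairwise non-isomorphic. Finally, a loop of order $p^{m+2}$ has at most $p^{2m+4}$ generating pairs. ∎

## 5 Even exponents

Exponent 2 was treated in [5], and extensions of the following type are studied in [15]. We include a short argument so that the final statement is self-contained.

Let $W=\mathbb F_2^{\,d}$ with basis $e_1,\dots,e_d$. Let $\theta$ be the permutation of $W$ that exchanges $e_i$ and $e_i+e_{i+1}$ for $1\le i<d$, and fixes all other vectors. For $c\in W$, define permutations of $\mathbb F_2\times W$ by
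$$a_c(0,v)=(0,v+c),\qquad a_c(1,v)=(1,v+\theta c),\qquad b_c(i,v)=(i+1,v+c).$$

These permutations satisfy (B2) and have square $1$, and $a_0=1$. The $a_c$ commute with each other, as do the $b_c$. Moreover
$$b_{c'}a_cb_{c'}=a_{\theta c},\qquad a_{c'}b_ca_{c'}=b_{c+c'+\theta c'},$$
so (B1) holds. We obtain a Bol loop of exponent 2 and order $2^{d+1}$, with unit $(0,0)$.

Suppose a subloop $S$ contains $(1,0)$ and $(0,e_1)$. Then $\{c:(0,c)\in S\}$ is a $\theta$-stable subspace containing $e_1$, so it equals $W$. The loop therefore has two generators. Together with Corollary 3.2 and its proof, this gives:

**Corollary 5.1.** *The restricted Burnside problem for Bol loops has a negative answer for every exponent $n\ge2$ and every number $m\ge2$ of generators. For all such $m$ and $n$, the free $m$-generator Bol loop of exponent $n$ has an infinite residually finite quotient.*

## 6 Proof of Theorem 3.1

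We begin with the two Bol set conditions. If $f\sigma^iw\in K$ and $c=i/2\in F$, the condition in (3.2) reads
$$f(c+s)=f(c-s)^{-1}\qquad(s\in F). \tag{6.1}$$
Since $X$ has odd order, it implies $f(c)=1$. We write $h=(p-1)/2$.

**Lemma 6.1.** *The set $K$ satisfies (B1). If $f\sigma^iw\in K$ with $i\ne0$, then $(f\sigma^i)^p=1$. Consequently $k^n=1$ for all $k\in K$.*

**Proof:** Let $\tau$ be the automorphism of $X^F\rtimes\langle\sigma\rangle$ given by $(\tau f)(s)=f(-s)$ and $\tau(\sigma)=\sigma^{-1}$. The condition in (3.2) says exactly that $\tau(f\sigma^i)=(f\sigma^i)^{-1}$. The elements inverted by an automorphism include $1$ and are closed under $(a,b)\mapsto aba$. This gives (B1).

For $i\ne0$, the element $(f\sigma^i)^p$ is the function
$$g(s)=f(s)\,f(s-i)\cdots f(s-(p-1)i).$$
At $s=c+hi$ its value is
$$f(c+hi)\cdots f(c+i)\,f(c)\,f(c-i)\cdots f(c-hi),$$
which collapses to $1$ by (6.1). Since $p$ is prime, every other value of $g$ is a cyclic rotation of this product, hence conjugate to it. Thus $g=1$.

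The last assertion follows because $p$ divides $n$, and $X^F$ and $P$ have exponent dividing $n$. ∎

**Lemma 6.2.** *The set $K$ satisfies (B2).*

**Proof:** We solve $f\sigma^iw\,(b,z,v)=(b',z',v')$. The first coordinate forces $i=b'-b$. Once $f$ is known, the third coordinate determines $w$. It remains to show that exactly one $f$ satisfies both (6.1) and
$$f(b'+j)\,z_j\,\alpha_j(f(b'-j))^{-1}=z'_j\qquad(j\in J). \tag{6.2}$$

Suppose first that $b'=c$. The solutions of (6.1) are parametrized by the elements $x_j=f(c+j)$, $j\in J$. Equation (6.2) becomes $x_j\,z_j\,\alpha_j(x_j)=z_j'$, which has exactly one solution by Lemma A.1.

Suppose now that $e=b'-c\neq0$. List the elements of $F$ as
$$s_0=c,\qquad s_{2t-1}=c+2te,\qquad s_{2t}=c-2te\qquad(1\le t\le h).$$
The last one is $s_{p-1}=c+e=b'$. The pairs $\{s_{2t-1},s_{2t}\}$ are the $h$ pairs symmetric about $c$. The pairs $\{s_{2t},s_{2t+1}\}$, $0\le t<h$, are the $h$ pairs symmetric about $b'$.

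The system (6.1)–(6.2) therefore consists of $f(s_0)=1$ and one equation for each pair of consecutive points of the list. Each equation determines either of its two unknowns from the other, because the $\alpha_j$ are automorphisms. Hence there is exactly one solution. ∎

By Lemma 2.1, $Q$ is a Bol loop of exponent dividing $n$, and its order is $|\Omega|$.

Let $\overline Q$ be the loop built from the same $X$ and $\alpha$, with trivial $P$. By (3.1), forgetting the third coordinate is a homomorphism $Q\to\overline Q$. Its kernel consists of the points $(0,1,w)=wo$, which multiply as in $P$. This proves (i).

We turn to (ii), first for trivial $P$.

**Lemma 6.3.** *If $P=1$ and the $\alpha$-orbit of $x_0$ generates $X$, then $\sigma o$ and $u_1(x_0)\,o$ generate $Q$.*

**Proof:** Let $S$ be the subloop they generate. Then $G_S$ contains $\sigma$ and $u_1(x_0)$. For $j\in J$ and $x\in X$, let $[x]_j$ be the point with $b=0$, $z_j=x$, and all other coordinates equal to $1$. Define
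$$A_l=\{x\in X:u_l(x)\in G_S\}\quad(l\ne0),\qquad B_j=\{x\in X:[x]_j\in S\}\quad(j\in J).$$
Since $u_{-l}(x)=u_l(x)^{-1}$, we have $A_{-l}=A_l$.

By (3.1), $u_j(x)\,o=[x\,\alpha_j(x)]_j$ for $j\in J$. The map $x\mapsto x\,\alpha_j(x)$ is a permutation of $X$ by Lemma A.1. By Lemma 2.2 it carries $A_j$ onto $B_j$, so
$$|A_j|=|B_j|. \tag{6.3}$$

Next take $j\in J$ and $l=j/2$. The function $\sigma^lu_l(x)\sigma^{-l}$ has value $x$ at $j$ and $x^{-1}$ at $0$. The function $\sigma^{-l}u_l(x)\sigma^{l}$ has value $x$ at $0$ and $x^{-1}$ at $-j$. Both are trivial elsewhere. Therefore
$$\sigma^lu_l(x)\sigma^{-l}\,o=[x]_j,\qquad \sigma^{-l}u_l(x)\sigma^{l}\,o=[\alpha_j(x)]_j , \tag{6.4}$$
and Lemma 2.2 gives
$$A_{j/2}\cup\alpha_j(A_{j/2})\subset B_j . \tag{6.5}$$

From (6.3), (6.5) and $A_{-l}=A_l$, we get $|A_l|\le|A_{2l}|$ for all $l\ne0$. Doubling permutes $F\setminus\{0\}$, so all these inequalities are equalities. For $j=2$, (6.5) then forces
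$$A_1=B_2=\alpha(A_1).$$
Hence $A_1$ contains the whole $\alpha$-orbit $O$ of $x_0$.

It remains to prove that $K\subset G_S$. Conjugating $u_1(x)$ by powers of $\sigma$, we find in $G_S$ the functions $d_s(x)$, for $s\in F$ and $x\in O$, with value $x$ at $s$, value $x^{-1}$ at $s-2$, and $1$ elsewhere.

The supports of $d_s(x)$ and $d_{s+2}(y)$ meet at most in $s$, since $4\ne0$ in $F$. Their commutator is thus supported at $s$, with value $[x,y^{-1}]$.

The functions in $G_S$ supported at $s$ form a subgroup of the corresponding copy of $X$. This subgroup is normalized by the $d_s(x)$, so it is normal, because $O$ generates $X$. It contains all $[x,y^{-1}]$ with $x,y\in O$, and hence the derived subgroup $X'$. We conclude that $(X')^F\subset G_S$.

Modulo $(X')^F$, the $d_s(x)$ generate all functions $F\to X/X'$ whose values have product $1$. Indeed $O$ generates $X/X'$, and $2$ generates the additive group $F$. Every $f$ satisfying (6.1) has this product property. Therefore $K\subset G_S$, and $S=Q$ by Lemma 2.2. ∎

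Finally, let $p\ge5$ and let $P$ be arbitrary. Let $S$ be the subloop generated by $\sigma o$ and $u_1(x_0)\,o$. By Lemma 6.3 it maps onto $\overline Q$, so it suffices to show that $S$ contains the kernel $P$.

Since $|J|\ge2$, we can choose $j\in J$ with $j\ne2$. Then $\alpha_j=\mathrm{id}$. Put $l=j/2$ and take any $x\in X$. Because $S$ maps onto $\overline Q$, there is $w\in P$ with $u_l(x)\,w\in G_S$.

We repeat the computation (6.4) for this element, keeping track of the third coordinate. It shows that $S$ contains the two points
$$\big([x]_j,\;w\,\varphi(x)\big)\qquad\text{and}\qquad\big([x]_j,\;w\,\varphi(x)^{-1}\big).$$

Let $y$ be the square root of $x$ in $X$. The elements of $K$ sending $o$ to these points are
$$k_+=u_j(y)\,w\,\varphi(x),\qquad k_-=u_j(y)\,w\,\varphi(x)^{-1}.$$
Both lie in $G_S$, and so does $k_-^{-1}k_+=\varphi(x)^2$.

The map $\varphi$ is onto, and every element of $P$ is a square. Hence $P\subset G_S$, and $S$ contains the kernel of $Q\to\overline Q$. This completes the proof of Theorem 3.1. ∎

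## 7 Conclusion

Corollary 5.1 answers the restricted Burnside problem for Bol loops for all exponents. We close with three points that our arguments leave undecided.

The first concerns powers of 3. Unboundedness holds for these exponents, but the embedding of $P$ uses a second element of $J$, and there is none when $p=3$. We do not know whether Corollary 3.3 holds for $n=3$.

The second is whether the group $P$ in Corollary 3.3 can be replaced by any finite Bol loop of exponent dividing $n$. The action (3.1) needs left and right multiplications of $P$ to commute, so associativity is used in an essential way.

The third concerns Bruck loops, the Bol loops satisfying $(xy)^{-1}=x^{-1}y^{-1}$. In odd order their point stabilizer is determined by the set of left translations [7]. The freedom used here is then absent, and our construction gives no information about that variety.

## A Twisted square roots

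In a finite group of odd order $N$, squaring is a bijection, with inverse $g\mapsto g^{(N+1)/2}$. We need the following standard consequence.

**Lemma A.1.** *Let $X$ be a finite group of odd order and $\alpha$ an automorphism of odd order. For all $z,z'\in X$, the equation $x\,z\,\alpha(x)=z'$ has exactly one solution $x\in X$.*

**Proof:** The group $Y=X\rtimes\langle\alpha\rangle$, in which $\alpha x\alpha^{-1}=\alpha(x)$, has odd order. Put $a=z\alpha$ and $a'=z'\alpha$. For $x\in X$, the equation is equivalent to $xax=a'$, that is, to $(xa)^2=a'a$.

This last equation has exactly one solution $x\in Y$. Its image in the cyclic group $Y/X$ has square $1$, so it is trivial. Thus $x\in X$. ∎
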